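\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\tikzset{vx/.style={draw,circle,inner sep=0.5pt,minimum size=14pt,font=\scriptsize}}

\title{Smaller and cyclically 4-edge-connected counterexamples to Hochst\"attler's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochst\"attler conjectured that every 3-edge-connected digraph has an even subgraph whose contraction is strongly connected. Knauer and Valicov found a cubic counterexample on 122 vertices, which has non-trivial 3-edge-cuts and is not 3-edge-colourable. We show that the conjecture fails even for cubic digraphs that are both cyclically 4-edge-connected and 3-edge-colourable. We also give a counterexample on 72 vertices, answering a question of Knauer and Valicov. Their conjecture on bipartite cubic digraphs remains open, but we disprove its natural strengthening to 3-edge-colourings.
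\end{abstract}

\section{Introduction}
We begin with four conjectures on digraphs, each of which led to the next.

\begin{conjecture}[Neumann-Lara 1985~\cite{NL}]\label{c:NL}
The vertices of any planar oriented graph can be split into two sets, neither of which induces a directed cycle.
\end{conjecture}

Conjecture~\ref{c:NL} is open. It holds in the absence of directed triangles~\cite{LM}, and Knauer and Valicov~\cite{KV} verified it up to 26 vertices. A set of arcs is an \emph{even subgraph} if each vertex is incident with an even number of them. By planar duality, Conjecture~\ref{c:NL} is the planar case of the next statement.

\begin{conjecture}[Hochst\"attler 2017~\cite{H}]\label{c:H}
Any 3-edge-connected digraph $D$ has an even subgraph $F$ for which $D/F$ is strongly connected.
\end{conjecture}

Hochst\"attler proved this for 4-edge-connected digraphs~\cite{H}; see~\cite{AHW,S} for the surrounding theory of NL-flows. Knauer and Valicov~\cite{KV} disproved it with a cubic digraph on 122 vertices and asked for a smaller one. They first showed that it is equivalent to the following statement, where a \emph{directed cut} is an edge-cut whose arcs all enter the same side.

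\begin{conjecture}[matching form of Conjecture~\ref{c:H}~\cite{KV}]\label{c:M}
Any 3-connected cubic digraph has a perfect matching that contains no directed cut.
\end{conjecture}

A cubic counterexample to Conjecture~\ref{c:H} is also one to Conjecture~\ref{c:M}, but not conversely. The smallest counterexample to Conjecture~\ref{c:M} has 24 vertices~\cite{KV}. All the counterexamples in~\cite{KV} contain a copy of the Petersen graph minus a vertex, possibly with some vertices expanded, behind a 3-edge-cut. Thus they have cyclic connectivity 3 and are not 3-edge-colourable. This left room for two repairs of Conjecture~\ref{c:H}. One could forbid non-trivial 3-edge-cuts, in view of Hochst\"attler's theorem. Or one could assume 3-edge-colourability, which the Four Colour Theorem supplies in the planar case.

Our main result is that the two assumptions do not suffice even together. \emph{There is a cyclically 4-edge-connected, 3-edge-colourable, cubic counterexample to Conjecture~\ref{c:H}}, see Proposition~\ref{p:main}. We also construct a counterexample on 72 vertices and a 3-edge-colourable one on 76 vertices, see Proposition~\ref{p:small}. These proofs use no computer.

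A cubic graph is 3-edge-colourable exactly when it has a nowhere-zero 4-flow, and bipartite exactly when it has a nowhere-zero 3-flow. The only step left in this hierarchy is therefore:

\begin{conjecture}[Knauer and Valicov 2017~\cite{KV}]\label{c:KV}
Conjecture~\ref{c:M} holds for bipartite digraphs.
\end{conjecture}

Conjecture~\ref{c:KV} is clear for Hamiltonian graphs. Hence it holds below 50 vertices~\cite{BGM}, and its planar case follows from the recent proof of Barnette's conjecture~\cite{OAI,Li}. We do not settle it. We do show that one cannot ask for three disjoint such matchings, see Proposition~\ref{p:bip}.

\bigskip

Section~\ref{s:gates} introduces our building blocks, and Section~\ref{s:counter} assembles them into counterexamples. Section~\ref{s:partial} contains the bipartite result, and a short argument that raises the bound 26 for Conjecture~\ref{c:NL} to 27. Section~\ref{s:concl} lists what remains open.

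\section{Cubic pieces that restrict even subgraphs}\label{s:gates}
Call an even subgraph $F$ of a connected digraph $D$ \emph{good} if it meets every directed cut, or equivalently if $D/F$ is strongly connected. A perfect matching of a cubic digraph contains no directed cut if and only if the complementary 2-factor is good. We use the following facts freely.
\begin{itemize}
\item An even subgraph meets every edge-cut in an even number of arcs.
\item In a cubic digraph, a good subgraph contains exactly two arcs at every source and at every sink.
\item A digraph and its \emph{converse}, obtained by reversing all arcs, have the same good subgraphs.
\end{itemize}
A \emph{piece} is a digraph with some dangling \emph{boundary arcs}, in which every vertex has degree three when these arcs are counted. Edges whose direction is not specified may be oriented arbitrarily.

\subsection{Rungs}
A \emph{rung} is a piece of one of three types. It has two entering boundary arcs $a_1,a_2$ and two leaving boundary arcs $b_1,b_2$.

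The \emph{plain} rung is an edge $k_1k_2$, where $k_i$ is the head of $a_i$ and the tail of $b_i$. The other two types are built from the \emph{halves} in Figure~\ref{f:pieces}. Both halves contain a 4-cycle $xhyh'$, where $x$ is a sink receiving $a_1$ and $y$ is a source emitting $b_1$.
\begin{itemize}
\item The \emph{short} half has one more vertex, a sink $z$ adjacent to $h$ and $h'$. One \emph{inner} arc enters $z$.
\item The \emph{long} half has a second 4-cycle $zgz'g'$ and arcs $(h,z)$, $(h',z')$. The vertices $z,z'$ are sinks, and one \emph{inner} arc enters each of $g,g'$.
\end{itemize}
The \emph{short} or \emph{long} rung consists of the corresponding half and a converse copy of it, joined by identifying their inner arcs. The copies of $a_1$ and $b_1$ are named $b_2$ and $a_2$, respectively. These rungs have 10 and 16 vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.85]
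\begin{scope}[yshift=2.6cm]
\node[vx](x)at(0,.6){$x$};\node[vx](y)at(0,-.6){$y$};
\node[vx](h)at(1.3,.6){$h$};\node[vx](hh)at(1.3,-.6){$h'$};
\node[vx](z)at(2.6,0){$z$};
\foreach \i/\j in {h/x,hh/x,y/h,y/hh,h/z,hh/z}\draw[->](\i)--(\j);
\draw[->](-1,.6)node[left]{$a_1$}--(x);
\draw[->](y)--(-1,-.6)node[left]{$b_1$};
\draw[->](3.6,0)--(z);
\end{scope}
\node[vx](x)at(0,.6){$x$};\node[vx](y)at(0,-.6){$y$};
\node[vx](h)at(1.3,.6){$h$};\node[vx](hh)at(1.3,-.6){$h'$};
\node[vx](z)at(2.6,.6){$z$};\node[vx](zz)at(2.6,-.6){$z'$};
\node[vx](g)at(3.9,.6){$g$};\node[vx](gg)at(3.9,-.6){$g'$};
\foreach \i/\j in {h/x,hh/x,y/h,y/hh,h/z,hh/zz,g/z,g/zz,gg/z,gg/zz}\draw[->](\i)--(\j);
\draw[->](-1,.6)node[left]{$a_1$}--(x);
\draw[->](y)--(-1,-.6)node[left]{$b_1$};
\draw[->](4.9,.6)--(g);\draw[->](4.9,-.6)--(gg);
\begin{scope}[xshift=8.8cm,yshift=.5cm]
\node[vx](p)at(0,2.6){$p$};
\node[vx](k1)at(-2.4,1.4){$k_1$};\node[vx](k2)at(-.8,1.4){$k_2$};
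\node[vx](l2)at(.8,1.4){$k_2'$};\node[vx](l1)at(2.4,1.4){$k_1'$};
\node[vx](r1)at(-1.2,0){$r_1$};\node[vx](r2)at(1.2,0){$r_2$};
\node[vx](v)at(0,-.8){$v$};
\draw[line width=2pt](k1)--(k2) (l1)--(l2);
\foreach \i/\j in {p/k2,p/l2,k1/r1,l2/r1,k2/r2,l1/r2,r1/v,r2/v}\draw[->](\i)--(\j);
\draw[->](0,-1.7)node[right]{$\alpha$}--(v);
\draw[->](0,3.5)node[right]{$\beta$}--(p);
\draw[->](-2.4,2.6)node[above]{$\gamma$}--(k1);
\draw[->](2.4,2.6)node[above]{$\gamma'$}--(l1);
\end{scope}
\end{tikzpicture}
\caption{Left: the short and the long half. Right: the gate with plain rungs (bold).}
\label{f:pieces}
\end{figure}

Short and long rungs take over the role of the 7-vertex replacement gadget of~\cite{KV}. The short half is the familiar substitution of $K_{2,3}$ for a vertex. The long half has the same effect without creating a 3-edge-cut.

For the rest of this section, $F$ is a good subgraph of a cubic digraph containing the pieces under discussion. \emph{If the rungs are plain, we assume in addition that $F$ is a 2-factor.}

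\begin{lemma}\label{l:rung}
In every rung, $F$ contains at least one of $a_i,b_i$, for $i=1,2$.
\end{lemma}
\begin{proof}
For a plain rung this holds because $F$ has degree two at $k_i$. For the other types it suffices to treat $i=1$, by passing to the converse. Suppose $a_1,b_1\notin F$. Since $x$ is a sink and $y$ a source, the cycle $xhyh'$ lies in $F$. So the third arcs at $h$ and $h'$ are not in $F$.

In the short half, this leaves at most one arc of $F$ at the sink $z$, which is impossible. In the long half, the sinks $z,z'$ force the cycle $zgz'g'$ into $F$. Then $F$ misses the four arcs joining this cycle to the rest of the digraph, and they form a directed cut.
\end{proof}

Now take two rungs $R,R'$, with primes marking the arcs and vertices of $R'$.

\begin{lemma}\label{l:ring}
Suppose that $F$ contains exactly one arc from each of the pairs
\[
\{a_1,a_1'\},\qquad \{a_2,a_2'\},\qquad \{b_1,b_2'\},\qquad \{b_2,b_1'\}.
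\]
Then $F$ is disjoint from $\{b_1,b_2,a_1',a_2'\}$ or from $\{b_1',b_2',a_1,a_2\}$.
\end{lemma}
\begin{proof}
Exactly four of the eight arcs are in $F$. By Lemma~\ref{l:rung}, each of the pairs $\{a_i,b_i\}$ and $\{a_i',b_i'\}$ therefore contains exactly one. So $F$ contains exactly one of any two consecutive terms of the cyclic sequence
\[
a_1,\ b_1,\ b_2',\ a_2',\ a_2,\ b_2,\ b_1',\ a_1'.
\]
Hence it misses all even terms or all odd terms.
\end{proof}

\subsection{Gates}
A \emph{gate} consists of two rungs $R,R'$ of the same type and four vertices $p,r_1,r_2,v$. The arcs $a_2,a_2'$ have tail $p$. The arcs $b_1,b_2'$ have head $r_1$, and $b_2,b_1'$ have head $r_2$. We add the arcs $(r_1,v)$ and $(r_2,v)$. There are four boundary arcs, all entering: $\alpha$ with head $v$, $\beta$ with head $p$, $\gamma=a_1$ and $\gamma'=a_1'$.

With plain rungs, the gate is the Petersen graph minus two adjacent vertices. Its orientation comes from the one used in~\cite{KV} to make an arc of the Petersen graph an $a$-arc, that is, an arc such that every perfect matching through it contains a directed cut. We use it to obtain an implication between boundary arcs.

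\begin{lemma}\label{l:gate}
In every gate, if $\alpha\notin F$, then $\beta\notin F$ and $\gamma,\gamma'\in F$.
\end{lemma}
\begin{proof}
As $v$ is a sink, $F$ contains $(r_1,v)$ and $(r_2,v)$. So it contains exactly one arc of $\{b_1,b_2'\}$ and exactly one of $\{b_2,b_1'\}$.

Suppose $\beta\in F$. By parity at $p$, exactly one of $a_2,a_2'$ is in $F$. By parity on the boundary of the gate, exactly one of $a_1,a_1'$ is in $F$. Thus Lemma~\ref{l:ring} applies. But
\[
\{\alpha,b_1,b_2,a_1',a_2'\}\quad\text{and}\quad\{\alpha,b_1',b_2',a_1,a_2\}
\]
are the directed cuts entering $\{v,r_1,r_2\}\cup V(R')$ and $\{v,r_1,r_2\}\cup V(R)$, respectively. So $F$ misses a directed cut, a contradiction.

Hence $\beta\notin F$. The boundary of the gate is a directed cut, so it contains at least two arcs of $F$. These must be $\gamma$ and $\gamma'$.
\end{proof}

\begin{observation}\label{o:colour}
Any 3-edge-colouring of a cubic graph survives the replacement of a plain rung by a short or long one. Every gate has a 3-edge-colouring in which its four boundary arcs have the same colour.
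\end{observation}
\begin{proof}
For short rungs, the first claim holds because $K_{3,3}$ is 3-edge-colourable. For long rungs, say $k_1k_2$ has colour 3, so that each pair $\{a_i,b_i\}$ has colours $\{1,2\}$. If the outer edges at two opposite vertices of a 4-cycle have colours 1 and 2, then the colouring extends so that the other two outer edges have colours 1 and 2, in either prescribed order. Apply this to the four 4-cycles of the rung in turn.

It is now enough to colour the gate with plain rungs. Use two colours alternately on the Hamiltonian cycle $v\,r_1k_1k_2\,p\,k_2'k_1'r_2\,v$, and the third colour on everything else.
\end{proof}

\subsection{Connectivity}
Call a loopless multigraph \emph{essentially 4-edge-connected} if every edge-cut with at most three edges has a single vertex of degree three as one side. A cubic graph with this property is 3-connected and cyclically 4-edge-connected. Contracting an edge of such a cubic graph preserves the property.

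A piece with four boundary arcs is \emph{solid} if it is 2-edge-connected and every set of at least two of its vertices is left by at least four edges, boundary arcs included. Directions are ignored here.

\begin{observation}\label{o:solid}
The 4-cycle, the gate with plain rungs, and the long rung are solid.
\end{observation}
\begin{proof}
All three are 2-edge-connected. The condition on vertex sets is immediate for the 4-cycle. For the gate it holds because the Petersen graph is essentially 4-edge-connected.

The long rung is a chain of four 4-cycles, with two edges between consecutive cycles and two boundary arcs at each end. Let $X$ be a set of at least two of its vertices. Each 4-cycle split by $X$ contributes at least two edges to the cut, so we may assume that at most one is split. If none is split, the two ends of a maximal run of cycles in $X$ contribute two edges each. If one is split and $X$ contains another, then walking from the latter away from the former we find two more edges leaving $X$. Otherwise $X$ lies within a single 4-cycle, which is solid.
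\end{proof}

\begin{lemma}\label{l:conn}
Let $H$ be essentially 4-edge-connected with at least four vertices. Replacing a vertex of degree four by a solid piece $P$ yields an essentially 4-edge-connected graph.
\end{lemma}
\begin{proof}
Consider a cut of the new graph with at most three edges and sides $X,Y$. If $P$ lies within one side, the claim follows from the hypothesis on $H$. If one side lies within $P$, it follows from solidity.

In the remaining case, at least two edges of the cut lie inside $P$, so at most one does not. Let $j$ be the number of boundary edges of $P$ whose end in $P$ belongs to $X$. In $H$, the non-empty sets $X\setminus V(P)$ and $Y\setminus V(P)$ are left by at most $j+1$ and $5-j$ edges, respectively. Both numbers are at least three, so $j=2$ and both sets are single vertices. Then $H$ has only three vertices, a contradiction.
\end{proof}

\section{Counterexamples to Conjectures~\ref{c:H} and~\ref{c:M} from gates}\label{s:counter}

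\subsection{Cyclically 4-edge-connected counterexamples}
Fix a type of rung. For $i=1,2,3$ take a gate $\Gamma_i$ with boundary arcs $\alpha_i,\beta_i,\gamma_i,\gamma_i'$. Take also a converse gate $\bar\Gamma_i$, with the corresponding leaving arcs $\bar\alpha_i,\bar\beta_i,\bar\gamma_i,\bar\gamma_i'$. Identify
\[
\bar\alpha_i=\beta_i\qquad\text{and}\qquad\bar\beta_i=\gamma_i .
\]
Add a source $w_1$ emitting the three arcs $\alpha_i$ and a source $w_2$ emitting the three arcs $\gamma_i'$. Add a sink $w_3$ receiving the three arcs $\bar\gamma_i$ and a sink $w_4$ receiving the three arcs $\bar\gamma_i'$. Call the resulting cubic digraph $D_{\rm plain}$ or $D_{\rm long}$, according to the type of rung.

\begin{lemma}\label{l:nogood}
The digraph $D_{\rm long}$ has no good subgraph, and $D_{\rm plain}$ has no good 2-factor.
\end{lemma}
\begin{proof}
Suppose that $F$ is one. By parity at $w_1$, some $\alpha_i$ is not in $F$. Lemma~\ref{l:gate} for $\Gamma_i$ gives $\beta_i\notin F$ and $\gamma_i\in F$. Since $\bar\alpha_i=\beta_i$, the same lemma for $\bar\Gamma_i$ gives $\bar\beta_i\notin F$. This contradicts $\bar\beta_i=\gamma_i$.
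\end{proof}

\begin{lemma}\label{l:props}
Both $D_{\rm plain}$ and $D_{\rm long}$ are 3-edge-colourable and essentially 4-edge-connected.
\end{lemma}
\begin{proof}
Give colour $i$ to all boundary arcs of $\Gamma_i$ and $\bar\Gamma_i$. This is proper at $w_1,\dots,w_4$, and it extends to the gates by Observation~\ref{o:colour}.

Let $H$ be the multigraph on ten vertices obtained by contracting each gate to a vertex. It has three double edges $\Gamma_i\bar\Gamma_i$. A cut of $H$ with at most three edges contains at most one of them. Suppose it contains $\Gamma_1\bar\Gamma_1$. The graph $H-\{\Gamma_1,\bar\Gamma_1\}$ is 2-edge-connected, so it lies on one side. The other side is then a single vertex of degree four, which is impossible. So the cut contains no double edge. Contracting the double edges gives $K_{3,4}$, which is essentially 4-edge-connected. Hence so is $H$.

Six applications of Lemma~\ref{l:conn} and Observation~\ref{o:solid} show that $D_{\rm plain}$ is essentially 4-edge-connected. To pass to $D_{\rm long}$, treat the rungs one at a time: contract the edge of a plain rung, replace the new vertex by a long rung, and apply Lemma~\ref{l:conn} again.
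\end{proof}

A gate has 8 vertices with plain rungs and 36 with long rungs. Lemmas~\ref{l:nogood} and~\ref{l:props} therefore give our main result.

\begin{proposition}\label{p:main}
Among cyclically 4-edge-connected, 3-edge-colourable, cubic digraphs there are a counterexample to Conjecture~\ref{c:H} on 220 vertices and a counterexample to Conjecture~\ref{c:M} on 52 vertices.
\end{proposition}

\subsection{Small counterexamples}
In this subsection all rungs are short, so a gate has 24 vertices. We extend a gate in two ways to a piece with three boundary arcs, all entering.
\begin{itemize}
\item The piece $A$ has one new vertex $q$, which is the tail of $\gamma$ and $\gamma'$. Its boundary arcs are $\alpha$, $\beta$ and an arc $\delta$ entering $q$.
\item The piece $B$ has three new vertices $q,q',q''$, which are the tails of $\gamma,\gamma',\beta$, respectively. It has the new arcs $(q'',q)$ and $(q'',q')$. Its boundary arcs are $\alpha$ and arcs $\delta,\delta'$ entering $q,q'$.
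\end{itemize}

\begin{lemma}\label{l:force}
If a cubic digraph contains $A$ or $B$, then every good subgraph $F$ contains the arc $\alpha$ of that piece.
\end{lemma}
\begin{proof}
Suppose $\alpha\notin F$. By Lemma~\ref{l:gate}, $\beta\notin F$ and $\gamma,\gamma'\in F$. In $A$, parity at $q$ gives $\delta\notin F$. In $B$, the source $q''$ forces $(q'',q)$ and $(q'',q')$ into $F$, so $\delta,\delta'\notin F$. In both cases $F$ misses the boundary of the piece, which is a directed cut.
\end{proof}

Let $W$ be the digraph formed by two rungs $R,R'$ and four vertices $p_1,p_2,r_1,r_2$, as follows. The arcs $a_i,a_i'$ have tail $p_i$. The arcs $b_1,b_2'$ have head $r_1$, and $b_2,b_1'$ have head $r_2$. We add the arcs $(p_1,p_2)$ and $(r_2,r_1)$.

Obtain $W_A$ from $W$ by replacing the sink $r_1$ with a copy of $A$ and the source $p_1$ with a converse copy of $A$. We do this so that $(r_2,r_1)$ and $(p_1,p_2)$ become the arcs $\alpha$ of the two copies. Define $W_B$ in the same way from $B$. With plain rungs, the underlying graph of $W_A$ would be that of the unique 24-vertex example of~\cite{KV}.

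\begin{proposition}\label{p:small}
The digraphs $W_A$ and $W_B$ are 3-connected cubic counterexamples to Conjecture~\ref{c:H}. They have 72 and 76 vertices, and $W_B$ is 3-edge-colourable.
\end{proposition}
\begin{proof}
The orders are $2\cdot25+22$ and $2\cdot27+22$.

Suppose that $F$ is a good subgraph. By Lemma~\ref{l:force}, it contains the arcs corresponding to $(p_1,p_2)$ and $(r_2,r_1)$. Parity at $p_2$, at $r_2$ and on the boundaries of the two inserted pieces gives the hypothesis of Lemma~\ref{l:ring} for $R,R'$. Let $X$ consist of $r_2$ and the piece replacing $r_1$. The two sets in that lemma are the directed cuts entering $X\cup V(R')$ and $X\cup V(R)$. So $F$ misses a directed cut, a contradiction.

For the other claims we use a standard fact. If $G,G'$ are 3-connected cubic graphs, then replacing a vertex of $G$ by $G'$ minus a vertex gives a 3-connected cubic graph, which is 3-edge-colourable if $G$ and $G'$ are. A short rung arises from a plain one by two such replacements with $G'=K_{3,3}$. So we may take all rungs to be plain.

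Then $W$ is the M\"obius ladder on eight vertices, which is 3-connected and 3-edge-colourable. Joining the boundary arcs of $A$ to a new vertex $u$ gives the Petersen graph. Doing the same with $B$ gives the Petersen graph with the edge $uq$ contracted and then replaced by the 4-cycle $uqq''q'$. This graph is 3-connected by Lemma~\ref{l:conn}. To colour it, use Observation~\ref{o:colour} on the gate and the two colours absent from its boundary on the 4-cycle.
\end{proof}

\section{Partial results on Conjectures~\ref{c:NL} and~\ref{c:KV}}\label{s:partial}

\subsection{Colourings of bipartite digraphs}
The edges of a bipartite cubic graph split into three perfect matchings. One might hope to prove Conjecture~\ref{c:KV} by finding a 3-edge-colouring without a monochromatic directed cut. We show that such a colouring need not exist. Our block is a modified M\"obius--Kantor graph, and the idea of gluing two of them with a twist is taken from Horton's non-Hamiltonian bipartite graphs~\cite{Ho}.

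Take a hexagon $Z=z_0z_1\dots z_5$ with the arcs
\[
(z_1,z_0),\ (z_0,z_5),\ (z_1,z_2),\ (z_4,z_3),\ (z_3,z_2),\ (z_4,z_5),
\]
and a copy $Z'$ of it. Take 4-cycles $S=s_1s_4s_4's_1'$, $T=t_2t_5t_5't_2'$ and $O=o_0o_3o_3'o_0'$. Orient the edges $s_is_i'$ and $t_it_i'$ towards their primed ends. Add the arcs
\begin{align*}
&(s_i,z_i),\ (s_i',z_i')&&\text{for }i=1,4,\\
&(z_i,t_i),\ (z_i',t_i')&&\text{for }i=2,5,\\
&(o_i,z_i')&&\text{for }i=0,3.
\end{align*}
Finally, let one boundary arc leave each of $z_0,z_3,o_0',o_3'$. This piece $Q$ has 24 vertices. It is bipartite, with $z_0,o_3'$ black and $z_3,o_0'$ white.

Consider a 3-edge-colouring of a bipartite cubic digraph containing $Q$. Write $c_i$ and $c_i'$ for the colours of the non-hexagon arcs at $z_i$ and $z_i'$. Each colour class is a perfect matching, so we have the following \emph{balance} property. If a vertex set has equally many black and white vertices, then the cut edges at its black vertices and those at its white vertices carry the same multiset of colours.

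\begin{lemma}\label{l:hex}
If $c_0\neq c_3$, then the colouring has a monochromatic directed cut.
\end{lemma}
\begin{proof}
Say $c_0=1$ and $c_3=2$. Balance on $Z\cup Z'\cup S\cup T$ gives $c_0'=1$ and $c_3'=2$. This part of $Q$, with its four boundary arcs, has two symmetries that respect our assumption. The first adds 3 to all indices modulo 6 and exchanges the colours 1 and 2. The second reverses all arcs and exchanges $z_i\leftrightarrow z'_{-i}$, $s_i\leftrightarrow t'_{-i}$ and $s_i'\leftrightarrow t_{-i}$. We ignore edges of unspecified direction, which occur in none of the directed cuts below.

We claim that $c_2=c_5$ or $c_1=c_4$. Balance on $Z$ gives the equality of multisets $\{1,c_2,c_4\}=\{c_1,2,c_5\}$. If the claim fails, then up to the first symmetry $c_1=1$, $c_2=2$ and $c_4=c_5=3$. Now $z_1z_2$ has colour 3, so $z_0z_1$ has colour 2, so $z_5z_0$ has colour 3. This contradicts $c_5=3$ and proves the claim.

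By balance on $T$ and on $S$, we have $c_2=c_5$ if and only if $c_2'=c_5'$, and $c_1=c_4$ if and only if $c_1'=c_4'$. Using the second symmetry, we may thus assume $c_2=c_5=\lambda$ and $c_2'=c_5'=\mu$. Using the first, we may assume $\mu\neq1$.

Balance on $Z'$ now gives $c_1'=1$. The edges of colour 1 at $z_2'$ and $z_5'$ must then be $z_3'z_2'$ and $z_4'z_5'$. Put $X=\{z_5',z_0',z_1',z_2'\}$. Apart from $(z_2',t_2')$ and $(z_5',t_5')$, all arcs of the cut around $X$ enter $X$ and have colour 1. There are three cases.
\begin{itemize}
\item If $\lambda=\mu$, the cut around $V(T)$ is directed and monochromatic.
\item If $\lambda=1$, so is the cut around $X\cup V(T)$.
\item Otherwise $\{\lambda,\mu\}=\{2,3\}$, so $(t_2,t_2')$ and $(t_5,t_5')$ have colour 1. Then the cut around $X\cup\{t_2',t_5'\}$ is directed and monochromatic.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{p:bip}
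There is a 3-connected, cubic, bipartite digraph on 48 vertices in which every 3-edge-colouring has a monochromatic directed cut.
\end{proposition}
\begin{proof}
Let $\bar Q$ be a converse copy of $Q$ with black and white exchanged. Join the two pieces by the arcs
\[
(z_0,\bar z_0),\quad(z_3,\bar o_0'),\quad(o_0',\bar z_3),\quad(o_3',\bar o_3').
\]
The result is cubic and bipartite, and these four arcs form a directed cut. Suppose that a colouring has no monochromatic directed cut. By Lemma~\ref{l:hex} for $Q$, the first two arcs have the same colour. By the same lemma for $\bar Q$, so do the first and the third. By balance all four have the same colour, a contradiction.

It remains to check 3-edge-connectivity. Contract the ten induced cycles $Z,Z',S,T,O$ and their copies. In the resulting graph, $ZSZ'T$ is a cycle of double edges and $Z'O$ is a double edge, and likewise in $\bar Q$. Each of $Z,O$ is joined to each of $\bar Z,\bar O$. This graph is 3-edge-connected and has no cut vertex. So a cut of our digraph with at most two edges splits exactly one of the ten cycles and contains no other edge. All other cycles then lie on one side. But every vertex of the split cycle has a neighbour outside that cycle, a contradiction.
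\end{proof}

By~\cite{BGM} this digraph is Hamiltonian, so it is not a counterexample to Conjecture~\ref{c:KV}.

\subsection{Planar digraphs}
Here we rely on two computations reported in~\cite[Section~4.3]{KV}.
\begin{enumerate}
\item Every cyclically 4-edge-connected, planar, cubic digraph on at most 50 vertices has a good 2-factor.
\item In a 3-connected, planar, cubic digraph on at most 38 vertices, every arc is avoided by some good 2-factor.
\end{enumerate}

\begin{proposition}
Conjecture~\ref{c:NL} holds for planar graphs on at most 27 vertices.
\end{proposition}
\begin{proof}
The dual of a triangulation on at most 27 vertices has at most 50 vertices. By duality~\cite[Lemma~1]{KV}, it suffices to find a good 2-factor in every 3-connected, planar, cubic digraph of this order. Let $D$ be a smallest one without such a 2-factor. By item~1, it has a non-trivial 3-edge-cut. Contracting either side gives smaller 3-connected, planar, cubic digraphs $D_1,D_2$, where we may assume that $D_1$ has at most 26 vertices.

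By minimality, $D_2$ has a good 2-factor. It avoids one arc $e$ of the cut. By item~2, $D_1$ has a good 2-factor avoiding $e$. Their union is a 2-factor $F$ of $D$, and a single cycle $C$ of $F$ contains the other two arcs of the cut.

Since $F$ is not good, it misses a directed cut. Let $X$ be the side of this directed cut disjoint from $C$, and assume by symmetry that its arcs enter $X$. Let $X_i$ be the part of $X$ in $D_i$. Only $e$ can join $X_1$ and $X_2$. Choose a non-empty $X_i$, taking one that does not contain the tail of $e$ if both are non-empty. The cut around $X_i$ is then a directed cut of $D_i$ missed by $F$, a contradiction.
\end{proof}

\section{Conclusion}\label{s:concl}
Hochst\"attler's theorem on 4-edge-connected digraphs does not extend to essentially 4-edge-connected ones, even in the presence of a nowhere-zero 4-flow. This is probably the limit for essential connectivity. Chen and Lai~\cite{CL} conjectured that every 3-edge-connected graph whose 3- and 4-edge-cuts all isolate a vertex has a connected spanning even subgraph. Such a subgraph is good in every orientation. For cyclic connectivity the question remains: is there a cyclically 5-edge-connected cubic counterexample to Conjecture~\ref{c:H} or~\ref{c:M}? Our gates cannot give one, since each lies behind a 4-edge-cut.

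The order of a smallest cubic counterexample to Conjecture~\ref{c:H} is at least 24 by~\cite{KV} and at most 72 by Proposition~\ref{p:small}. We have not determined it.

The main open case is Conjecture~\ref{c:KV}, which we could neither prove nor refute. The piece $Q$ forces two of its boundary arcs to agree in every colouring without a monochromatic directed cut. However, its proof uses different colour classes in different cases, whereas Lemma~\ref{l:gate} constrains a single matching. Is there a bipartite piece with the property in Lemma~\ref{l:gate} that occurs in a 3-connected cubic graph?

\end{document}
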